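\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{assumption*}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\mathsf{i}}

\begin{document}
\title[Fourier--Fej\'er methods for minimax location estimation]{Fourier--Fej\'er methods for minimax location estimation in the presence of mean shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

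\begin{abstract}
We determine how accurately a location parameter can be estimated when a fraction $\alpha<1/2$ of the observations is shifted arbitrarily before independent noise is added. For non-Gaussian noise the question was raised by Kotekal and Gao~\cite{KG}, and the best upper and lower bounds on the sample size~\cite{DIKL} differ by a power. We show that, for general noise in any dimension, the sample size is governed by the inverse square of a spectral approximation error of the noise law. On the line we carry the Fourier--Fej\'er procedure of Cuchiero and Teichmann~\cite{CT} over from jumps to shifts and obtain the minimax rate without logarithmic loss. It equals $n^{-1/(2\gamma-1)}$ for regular bounded densities whose characteristic function decays like $|t|^{-\gamma}$. For faster decay we also find the constant: under standard Gaussian noise the minimax error is asymptotic to $\arcsin(\alpha/(1-\alpha))/\sqrt{\log n}$.

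A variant of the procedure needs neither the noise law nor $\alpha$. For fixed $\alpha\le 1/10$ and every Gaussian scale mixture it performs as well as the best estimator that knows both, up to constants and logarithmic factors in the sample size.
\end{abstract}

\maketitle

\section{Introduction}

In many large data sets most entries measure a common background level, while a sizeable minority carries effects of unknown size. Test statistics in genomics are the standard example, and Efron~\cite{E} showed that a small error in the background level can change the conclusions of such a study. Two features make this level hard to estimate. First, the effects are often too small to be recognized one by one, so they cannot be removed. Second, their proportion does not decrease with the sample size, so the median and similar robust estimators keep a bias forever. The bias can nevertheless be eliminated, because all entries pass through the same measurement noise. How fast it can be eliminated depends on the law of this noise.

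\subsection{Mean-Shift Contamination}

We observe independent copies of
\[
X=Z+\xi ,
\]
where the noise $\xi$ is independent of $Z$. The variable $Z$ equals the parameter $\theta$ with probability at least $1-\alpha>1/2$ and is arbitrary otherwise.

Laplace noise, with density $f(x)=e^{-|x|}/2$, illustrates what is at stake. Its characteristic function is $\phi(t)=(1+t^2)^{-1}$. To locate $\theta$ within $\eps$ one has to look at frequencies of order $1/\eps$, since the shifts can imitate a change of $\theta$ at all lower ones. At such frequencies $\phi$ is of order $\eps^2$, so an estimator that compares candidates through one frequency at a time needs $\eps^{-4}$ observations. But there are about $1/\eps$ such frequencies with nearly uncorrelated sampling errors. If they can be pooled without losing robustness, then $\eps^{-3}$ observations suffice. We prove that Fej\'er weights achieve this, and that no estimator does better.

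\subsection{Aim of the Article and Related Literature on Estimation under Mean Shifts}

Kotekal and Gao~\cite{KG} asked for matching minimax bounds under a generic noise law; see also the account in~\cite[Section~1]{DIKL}. Our aim is to answer this question. The method comes from the work of Cuchiero and Teichmann~\cite{CT} on covariance estimation under jumps, which in turn builds on~\cite{MM,TT}. They estimate Fourier coefficients by jump robust averages, sum them with Fej\'er weights, invert a known link function and iterate. We use the same steps with the Fourier variable dual to the state instead of time.

Earlier work concerns (i) \emph{Gaussian noise}, (ii) \emph{general known noise} and (iii) \emph{unknown noise}.

As to (i), Fourier estimators were introduced by Jin and Cai~\cite{JC,CJ} under assumptions on the shifts. Without such assumptions the minimax rate was found in~\cite{KG}; for fixed $\alpha$ it is of order $(\log n)^{-1/2}$. Algorithms for high dimensions are given in~\cite{DIKP,DGIKLP}, and confidence intervals are studied in~\cite{WCG}. We add the exact constant, also when the variance is unknown.

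As to (ii), upper bounds appear in~\cite{Li,KKLZ}. The closest work is that of Diakonikolas, Iakovidis, Kane and Liu~\cite{DIKL}. They identify the periodic sets of frequencies on which a displacement of $\theta$ can be hidden. If $w$ is the supremum of $|\phi|$ outside such a set, for the least favorable displacement, they show that $d/w^{2}$ observations suffice up to logarithms. In dimension one and under additional conditions, they show that some power of $1/w$ is necessary. For Laplace noise this leaves the range from $\eps^{-1/2}$ to $\eps^{-4}$. We keep their periodic sets, replace $w$, and obtain the same exponent on both sides. The variance gained by pooling frequencies is familiar from deconvolution~\cite{Fan,DGJ}, where smoothness of the law of $Z$ is assumed. Refining an estimate through phases at geometrically growing frequencies is a device from quantum phase estimation, see e.g.~\cite{NLY}.

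As to (iii), Delaigle and Hall~\cite{DH} exploit that symmetric noise with positive characteristic function leaves phases unchanged. Without contamination, Compton and Valiant~\cite{CV} nearly attain two-point testing rates for unknown mixtures of symmetric log-concave laws. We are not aware of optimality results for unknown noise under mean shifts.

Section~\ref{sec:set} introduces the assumptions and the procedure, and Section~\ref{sec:main} states the theorems. The bounds for general noise are proved in Section~\ref{sec:gen}, the exact rates in Section~\ref{sec:exact}, and the result on unknown noise in Section~\ref{sec:unknown}. Appendix~\ref{sec:ex} checks the assumptions for standard noise laws.

\section{Setting and Outline of the Method}\label{sec:set}

\subsection{Model and Assumptions}

For a finite complex measure $\lambda$ on $\R^d$ we write $\|\lambda\|$ for its total variation norm and $\F\lambda(t)=\int e^{\im\langle t,x\rangle}\lambda(dx)$. Densities are identified with their measures. The Hellinger distance is given by $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. Let $\G_\alpha(\theta)$ be the set of probability measures $G$ with $G(\{\theta\})\ge 1-\alpha$. The following assumption is in force throughout.

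\begin{assumption*}[H]
The observations $X_1,\dots,X_n$ are independent with law $G*D$, where $G\in\G_\alpha(\theta)$, $\theta\in\R^d$ and $0<\alpha<1/2$. The noise law $D$ has characteristic function $\phi=\F D$.
\end{assumption*}

An estimator \emph{has accuracy} $\eps$ if $\PP[|\widehat\theta-\theta|\le\eps]\ge 2/3$ for all $\theta$ and all $G\in\G_\alpha(\theta)$. Let $\eps^*(n)$ be the infimum of the accuracies attainable from $n$ observations, and let $n^*(\eps)$ be the least $n$ for which accuracy $\eps$ is attainable. In both definitions the estimator may use $D$ and $\alpha$. The contamination enters our results through the angle
\[
a=\arcsin\frac{\alpha}{1-\alpha}\in\Big(0,\frac\pi2\Big).
\]
We fix $R>0$ with $D(\{|x|>R\})\le(1-2\alpha)/4$. By Hoeffding's inequality, with $c=c(\alpha)>0$,
\begin{equation}\label{eq:pilot}
\PP\big[\,|X_i-\theta|\le R\text{ for more than $n/2$ indices }i\,\big]\ge 1-e^{-cn}.
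\end{equation}

The general lower bound needs nothing more. The general upper bound uses a mild continuity condition.

\begin{assumption*}[A]
There are $L>0$ and $\beta\in(0,1]$ such that $\|\delta_x*D-D\|\le(L|x|)^\beta$ for all $x\in\R^d$.
\end{assumption*}

Exact rates are obtained when the decay of $\phi$ is regular on average.

\begin{assumption*}[F]
We have $d=1$, and $D$ has a bounded density $f$. The function $\phi$ is $C^1$ on $(0,\infty)$ and vanishes on no interval, and
\[
\En(T):=\int_T^\infty\big(|\phi(t)|^2+|\phi'(t)|^2\big)\,dt<\infty,\qquad T>0 .
\]
Moreover, for every $\eta>0$,
\begin{equation}\label{eq:F}
\En((1+\eta)T)=O\Big(\int_T^{(1+\eta)T}|\phi(t)|^2\,dt\Big)\qquad\text{as }T\to\infty .
\end{equation}
\end{assumption*}

\begin{assumption*}[F$'$]
Assumption $(F)$ holds with $o$ in place of $O$ in~\eqref{eq:F}.
\end{assumption*}

\begin{remark}
Assumption $(F)$ allows asymmetric noise, heavy tails and zeros of $\phi$. It covers the usual laws with polynomially decaying $\phi$, while $(F')$ covers those with exponentially decaying $\phi$; see Appendix~\ref{sec:ex}.
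\end{remark}

\subsection{The Role of Fej\'er Weights in Robust Location Estimation}\label{sec:method}

Assume $(F)$. Fix $a'\in(a,\pi/2)$ and $\eta\in(0,1/7]$ with
\begin{equation}\label{eq:eta}
\alpha+3\eta\le(1-\alpha)\sin a' .
\end{equation}
The steps below correspond to those in~\cite[Section~2.2]{CT}.

\begin{enumerate}
\item[(1a)] Estimate Fourier coefficients by averages of bounded functions,
\[
\widehat\phi_n(t)=\frac1n\sum_{i=1}^n e^{\im tX_i}.
\]
The mean is $\phi(t)\F G(t)$, and however large the shifts are,
\begin{equation}\label{eq:disc}
|\F G(t)-(1-\alpha)e^{\im t\theta}|\le\alpha .
\end{equation}
\item[(1b)] Apply Fourier--Fej\'er inversion around a frequency $T>0$. With $\Lambda(u)=(1-|u|)_+$, set
\begin{gather*}
w_T(t)=\Lambda\Big(\frac{t-T}{\eta T}\Big)\overline{\phi(t)},\qquad m_T=\int w_T\phi\,dt,\\
\widehat S_T(x)=\frac1{m_T}\int w_T(t)\widehat\phi_n(t)e^{-\im tx}\,dt .
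\end{gather*}
Since $w_T\phi\ge0$ and discs are convex, the averaging reduces the variance but does not enlarge the effect of the shifts.
\item[(1c)] Invert the link $\theta\mapsto e^{\im T(\theta-x)}$, that is, replace a current estimate $x$ by
\[
U_T(x)=x+T^{-1}\arg\widehat S_T(x),\qquad \arg\in(-\pi,\pi],\quad \arg0=0 .
\]
\item[(2)] Iterate. Put $q=2a'/\pi<1$, and let $J\ge0$ be minimal with $q^JTR\le\pi/2$. Starting from the sample median, apply $U_{q^JT},\dots,U_{qT},U_T$ in this order. The result $\widehat\theta_T$ is the \emph{Fourier--Fej\'er estimator}.
\end{enumerate}

\section{Main results}\label{sec:main}

\subsection{Sample Size for General Noise}

The shifts can be used to add a background $\Gamma*D$ to the law of the data, for any probability measure $\Gamma$. We therefore measure a perturbation $\lambda$ against the background that hides it best:
\[
\|\lambda\|_D=\inf_\Gamma\Big\|\frac{d\lambda}{d(\Gamma*D)}\Big\|_{L^2(\Gamma*D)} .
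\]
The infimum runs over all $\Gamma$ with $\lambda\ll\Gamma*D$, and $\inf\emptyset=\infty$. For a closed set $B\subset\R^d$, the error of approximating $D$ with frequencies in $B$ is
\[
\Delta(B)=\inf\big\{\|D-\lambda\|_D:\ \F\lambda=0\text{ outside }B\big\}\le1 .
\]
For $b\in(0,\pi)$ we put
\[
B_b(v)=\{t:\operatorname{dist}(\langle t,v\rangle,2\pi\Z)\le b\},\qquad
\Delta_b(\eps)=\inf_{|v|>\eps}\Delta(B_b(v)).
\]

\begin{theorem}\label{th:gen}
Let $d\ge1$ and $\eps>0$.
\begin{enumerate}
\item Let $b<2a$ be such that $\pi/b$ is an odd integer. Then for every noise law $D$
\[
n^*(\eps)\ge\frac{c}{\Delta_b(2\eps)^2},
\]
where $c>0$ depends only on $\alpha$ and $b$.
\item Let $2a<b<\pi$ and assume $(A)$. Then, with $\Delta=\Delta_b(\eps/2)$,
\[
n^*(\eps)\le\frac{Cd}{\Delta^2}\,\log\Big(2+\frac R\eps+\frac{RL}{\Delta^{2/\beta}}\Big),
\]
where $C$ depends only on $\alpha$, $b$ and $\beta$.
\end{enumerate}
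\end{theorem}

For light tails the exponent of the sample size can be read off from $|\phi|$.

\begin{proposition}\label{prop:L2}
Suppose that $D$ has a bounded density and moments of all orders, and set $W_b(\eps)=\inf_{|v|>\eps}\int_{\R^d\setminus B_b(v)}|\phi|^2\,dt$. For $0<b'<b<\pi$ and $\iota\in(0,1)$ there are $c,C>0$, independent of $\eps$, such that
\[
c\,W_b(\eps)\le\Delta_b(\eps)^2\le C\,W_{b'}(\eps)^{1-\iota}.
\]
\end{proposition}

\begin{remark}
\begin{enumerate}
\item We always have $\Delta(B)\ge\sup_{t\notin B}|\phi(t)|$. The right side is the quantity behind the upper bound in~\cite{DIKL}, and it can be smaller than the left side by a power of $\eps$.
\item Two gaps remain in Theorem~\ref{th:gen}. One is the factor $d$ times a logarithm. The other lies between the levels $b$ in (i) and (ii). The largest level allowed in (i) is at least $2a/3$, and its ratio to $2a$ tends to $1$ as $\alpha\to0$. Under $(F)$ the next theorem removes both gaps.
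\end{enumerate}
\end{remark}

\subsection{Exact Rates and Constants for the Fourier--Fej\'er Estimator}

Under $(F)$ the function $\En$ is continuous and decreases strictly to $0$. For large $n$ we define $T_n$ by $\En(T_n)=1/n$.

\begin{theorem}\label{th:exact}
Fix $\alpha\in(0,1/2)$ and let $n\to\infty$.
\begin{enumerate}
\item Under $(F)$ we have $\eps^*(n)\asymp1/T_n$. In particular, if $\En(T)\asymp T^{1-2\gamma}$ for $T\ge1$, then $\eps^*(n)\asymp n^{-1/(2\gamma-1)}$.
\item Under $(F')$ we have $T_n\,\eps^*(n)\to a$.
\end{enumerate}
The Fourier--Fej\'er estimator attains the rate in (i), and it comes arbitrarily close to the constant in (ii).
\end{theorem}

For $d=1$ and fixed $\alpha$ the resulting orders of $n^*(\eps)$ are as follows. Logarithmic factors are omitted from the upper bounds of~\cite{DIKL}.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
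\hline
Noise & Lower bound~\cite{DIKL} & Upper bound~\cite{DIKL} & Theorem~\ref{th:exact}\\ \hline
Laplace & $\eps^{-1/2}$ & $\eps^{-4}$ & $\eps^{-3}$\\ \hline
Uniform & $\eps^{-1/6}$ & $\eps^{-1}$ & $\eps^{-1}$\\ \hline
Sum of $m$ uniforms & $\eps^{-(2m-1)/6}$ & $\eps^{-2m}$ & $\eps^{-(2m-1)}$\\ \hline
Standard Gaussian & $e^{c/\eps^2}$ & $e^{C/\eps^2}$ & $e^{(a^2+o(1))/\eps^2}$\\ \hline
\end{tabular}
\end{center}

In Efron's model the variance is unknown as well. This does not change the constant.

\begin{corollary}\label{cor:gauss}
Let $D=\mathcal N(0,\sigma^2)$. For every $a_1>a$ there are estimators that do not use $\sigma$ and satisfy
\[
\sup_{\sigma>0}\ \sup_{\theta}\ \sup_{G\in\G_\alpha(\theta)}\PP\Big[|\widehat\theta-\theta|>\frac{a_1\sigma}{\sqrt{\log n}}\Big]\to0 .
\]
For $a_1<a$ this is impossible even if $\sigma$ is known.
\end{corollary}

So far $\alpha$ was fixed. We now let it vary with $n$, for positive densities whose singularities lie in a bounded set.

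\begin{assumption*}[P]
Assumption $(F)$ holds with $\En(T)\asymp T^{1-2\gamma}$ for $T\ge1$ and some $\gamma>3/2$. The density $f$ is bounded away from zero on compact sets. For some $x_0>0$ and some integer $M>\gamma$ it is $C^M$ on $\{|x|>x_0\}$, and
\[
\sup_{|y|\le1}\int_{|x|>x_0+1}\frac{f^{(j)}(x+y)^2}{f(x)}\,dx<\infty,\qquad j\in\{1,M\}.
\]
\end{assumption*}

\begin{theorem}\label{th:alpha}
Assume $(P)$ and fix $\alpha_0<1/2$. For large $n$, uniformly in $\alpha\in(0,\alpha_0]$,
\[
\eps^*(n)\asymp n^{-1/2}\,(1+n\alpha^2)^{\frac{2\gamma-3}{4\gamma-2}} .
\]
For Laplace noise this is of order $n^{-1/2}+(\alpha/n)^{1/3}$.
\end{theorem}

For Laplace noise we also obtain the dependence on the dimension, provided the sample is large.

\begin{theorem}\label{th:dim}
Let $D$ be the product of $d$ Laplace laws with density $e^{-|x|}/2$. For $n\ge\max(d^3,n_0)$ we have $\eps^*(n)\asymp\sqrt d\,n^{-1/3}$, where $n_0$ and the constants depend only on $\alpha$. The rate is attained by applying the Fourier--Fej\'er estimator to each coordinate.
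\end{theorem}

\subsection{Estimation without Knowledge of the Noise}

Let $d=1$. If $\phi\ge0$, then the Fej\'er weights alone preserve~\eqref{eq:disc}, and the factor $\overline\phi$ in step (1b) can be dropped. Let $w(u)=4\Lambda(4u-3)$, a probability density on $[1/2,1]$, and define
\begin{gather*}
g(y)=\int w(u)e^{\im uy}\,du=e^{3\im y/4}\Big(\frac{\sin(y/8)}{y/8}\Big)^2,\\
\widetilde S_T(x)=\frac1n\sum_{i=1}^n g(T(X_i-x)),\qquad \widetilde M_T=\sup_x|\widetilde S_T(x)|\in(0,1].
\end{gather*}
Let $\ell=(\log n)/n$, and let $\widetilde Q_T$ be the largest fraction of the sample in a closed interval of length $2/T$. Put $e_T=C_0((\widetilde Q_T+\ell)\ell)^{1/2}$ with a sufficiently large absolute constant $C_0\ge2$, and
\[
A(x)=\sup_{T\in\mathbb Q,\,T>0}\frac{\big(|\widetilde S_T(x)-\widetilde M_T|-3e_T\big)_+}{\widetilde M_T}.
\]
Let $\widetilde\theta$ be any measurable choice with $A(\widetilde\theta)\le\inf_xA(x)+1/n$. This estimator uses nothing but the data. Its error is described by
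\[
\Phi(T)=\frac1T\int_0^T\phi(t)\,dt,\qquad I(T)=\frac{\phi(T)^2}{\Phi(T)},\qquad \tau(N)=\sup\{T>0:NI(T)\ge1\},
\]
with $\sup\emptyset=0$.

\begin{theorem}\label{th:unknown}
Let $\alpha\le1/10$ and $n\ge2$.
\begin{enumerate}
\item Suppose that $\phi$ is nonnegative and nonincreasing on $[0,\infty)$. There is an absolute constant $C$ such that, with probability at least $1-1/n$,
\[
|\widetilde\theta-\theta|\le C\inf\Big\{\frac1T\Big(\alpha+\sqrt{\ell/I(T)}\Big):\ I(T)\ge C\ell\Big\}\le\frac{C}{\tau(n/(C\log n))}.
\]
\item Suppose that $D$ is the law of $\sigma Y$, where $Y$ is standard normal and $\sigma\ge0$ is an arbitrary random variable independent of $Y$. Then (i) applies, and
\[
\eps^*(n)\ge\frac{c}{\tau(C'n\log^2n)},
\]
where $c$ and $C'$ depend only on $\alpha$.
\end{enumerate}
\end{theorem}

\begin{remark}
The constants do not depend on $D$. The noise law may thus change with $n$, and it need have neither moments nor a bounded density. We do not know which of the logarithms in Theorem~\ref{th:unknown} are necessary.
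\end{remark}

\section{Proofs of the Bounds for General Noise}\label{sec:gen}

From now on $c$ and $C$ are positive constants whose values may change, with the dependence allowed in the statement being proved. We first collect the properties of $\|\cdot\|_D$.

\begin{lemma}\label{lem:norm}
For finite complex measures $\lambda,\lambda',\nu$ we have
\begin{enumerate}
\item $\|\lambda+\lambda'\|_D\le\|\lambda\|_D+\|\lambda'\|_D$ and $\|\nu*\lambda\|_D\le\|\nu\|\,\|\lambda\|_D$;
\item $\|\nu*D\|_D^2\le\|\nu\|\,\|\nu*D\|$;
\item $\|h\|_D^2\le C_D\int|h(x)|^2(1+|x|)^{d+1}dx$ for $h\in L^1$;
\item if $D$ has a bounded density $f$ and $\|\lambda\|_D<\infty$, then $\lambda$ has a density $h$ with $\int|h|^2\le\|f\|_\infty\|\lambda\|_D^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $\|\lambda\|_D$ is the infimum of all $K$ for which some $\Gamma$ satisfies $|\int u\,d\lambda|\le K\|u\|_{L^2(\Gamma*D)}$ for all bounded measurable $u$. Let $(K,\Gamma)$ and $(K',\Gamma')$ be such pairs for $\lambda$ and $\lambda'$. By concavity of the square root,
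\[
\Big(K+K',\ \frac{K\Gamma+K'\Gamma'}{K+K'}\Big)\qquad\text{and}\qquad\Big(\|\nu\|K,\ \frac{|\nu|*\Gamma}{\|\nu\|}\Big)
\]
are such pairs for $\lambda+\lambda'$ and $\nu*\lambda$. This proves (i). For (ii) take $\Gamma=|\nu|/\|\nu\|$, so that the density of $\nu*D$ with respect to $\Gamma*D$ is bounded by $\|\nu\|$. For (iii) let $\Gamma$ have density proportional to $(1+|x|)^{-d-1}$. Then $\Gamma*D$ has density at least $c_D(1+|x|)^{-d-1}$. Finally, (iv) holds because every $\Gamma*D$ has a density bounded by $\|f\|_\infty$.
\end{proof}

\subsection{Lower Bound - Proof of Theorem~\ref{th:gen}(i)}

The least favorable shifts come from the interpolation formula behind Bernstein's inequality for differences, see~\cite[Chapter~11]{Boas}. We include its proof.

\begin{lemma}\label{lem:boas}
Let $0<b<\pi$. There are probability measures $G_\pm$ on $\R$ with $G_\pm(\{\pm1/2\})\ge1/(1+\sin(b/2))$ whose Fourier transforms agree on $[-b,b]$. If $\pi/b$ is an odd integer, they agree on $[-b,b]+2\pi\Z$.
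\end{lemma}

\begin{proof}
Let $p$ be the continuous $4b$-periodic function with $p(s)=\sin((b-|s|)/2)$ for $|s|\le2b$. It is even and $p(s+2b)=-p(s)$. Hence $p(s)=\sum_{k\in\Z}c_ke^{\im x_ks}$ with $x_k=(2k+1)\pi/(2b)$ and
\[
c_k=\frac1b\int_0^b\sin\Big(\frac{b-s}2\Big)\cos(x_ks)\,ds=\frac{\cos(b/2)}{2b(x_k^2-1/4)}>0 .
\]
In particular $\sum_kc_k=p(0)=\sin(b/2)$. For $|t|\le b$ we have
\[
2\im\sin(t/2)=2\im\,p(t-b)=2\sum_k(-1)^kc_ke^{\im x_kt}.
\]
So the Fourier transform of $\nu=\delta_{1/2}-\delta_{-1/2}-2\sum_k(-1)^kc_k\delta_{x_k}$ vanishes on $[-b,b]$. The positive and negative parts of $\nu$ therefore both have mass $1+\sin(b/2)$, and we normalize them to obtain $G_\pm$. If $\pi/b$ is odd, then $\nu$ is carried by $1/2+\Z$, and $\F\nu(t+2\pi)=-\F\nu(t)$.
\end{proof}

We use Le Cam's two-point argument in the following form. If two laws of the model have parameters at distance $r$ and $nH^2<1/9$, then no estimator has accuracy $\eps<r/2$. Indeed, the probabilities of any event under the two product measures differ by at most $\sqrt nH<1/3$.

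\begin{proposition}\label{prop:lower}
Let $0<b<2a$ and $v\ne0$. Let $B=\{t:|\langle t,v\rangle|\le b\}$; if $\pi/b$ is an odd integer, we also allow $B=B_b(v)$. There is $c_1=c_1(\alpha,b)>0$ such that, if $n\Delta(B)^2\le c_1$, no estimator has accuracy $\eps<|v|/2$.
\end{proposition}

\begin{proof}
Map the measures of Lemma~\ref{lem:boas} to $\R^d$ by $s\mapsto sv$, keep their names, and set $\nu=G_+-G_-$. Then $\F\nu=0$ on $B$. Hence $\nu*D=\nu*(D-\lambda)$ whenever $\F\lambda=0$ outside $B$, and Lemma~\ref{lem:norm}(i) gives $\|\nu*D\|_D\le2\Delta(B)$. Choose $\Gamma$ such that the density of $\nu*D$ has squared norm at most $5c_1/n$ in $L^2(\Gamma*D)$.

Define $\omega$ by $1-\omega=(1-\alpha)(1+\sin(b/2))$. Since $b<2a$, we have $\omega\in(0,1)$. The measures $(1-\omega)G_\pm+\omega\Gamma$ belong to $\G_\alpha(\pm v/2)$. Their convolutions $P_\pm$ with $D$ dominate $\omega\,\Gamma*D$, so
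\[
H^2(P_+,P_-)\le\int\frac{(dP_+-dP_-)^2}{dP_-}\le\frac{5c_1}{\omega n}.
\]
It suffices to take $c_1=\omega/50$.
\end{proof}

If $n<c_1/\Delta_b(2\eps)^2$, the proposition applies to some $v$ with $|v|>2\eps$. This proves Theorem~\ref{th:gen}(i).

\subsection{Upper Bound - Proof of Theorem~\ref{th:gen}(ii)}

The next lemma is a converse of Proposition~\ref{prop:lower}. As in Wiener's lemma, we divide by a Fourier transform on a set where it stays away from zero.

\begin{lemma}\label{lem:div}
Let $2a<b<\pi$. There is $c_2=c_2(\alpha,b)>0$ such that for all $G_0\in\G_\alpha(\theta)$ and $G_1\in\G_\alpha(\theta+v)$
\[
H(G_0*D,G_1*D)\ge c_2\,\Delta(B_b(v)).
\]
\end{lemma}

\begin{proof}
We may take $\theta=0$. Put $\nu=G_0-G_1$ and $u(x)=(1-\alpha)(1-e^{\im x})$. Then $\F\nu(t)=u(\langle t,v\rangle)-\F\rho(t)$ for a measure $\rho$ with $\|\rho\|\le2\alpha$. Fix $b'\in(2a,b)$ and a smooth $2\pi$-periodic function $\kappa$ that equals $0$ on $[-b',b']$ and $1$ for $b\le|x|\le\pi$. On the support of $\kappa$,
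\[
|u|\ge r:=2(1-\alpha)\sin(b'/2)>2\alpha .
\]
The periodic function $\kappa u^{-k-1}$ thus has $C^1$ norm at most $C(k+1)r^{-k}$, and a bound of the same form holds for the sum of the moduli of its Fourier coefficients. Consequently $(\kappa u^{-k-1})(\langle t,v\rangle)=\F\lambda_k(t)$ for a measure $\lambda_k$ on $\Z v$ with $\|\lambda_k\|\le C(k+1)r^{-k}$.

The series $\lambda=\sum_{k\ge0}\lambda_k*\rho^{*k}$ converges, $\|\lambda\|\le C$, and $\F\lambda(t)\F\nu(t)=\kappa(\langle t,v\rangle)$. So the Fourier transform of $D-\lambda*\nu*D$ vanishes outside $B_b(v)$, and
\[
\Delta(B_b(v))\le\|\lambda*\nu*D\|_D\le C\|\nu*D\|_D .
\]
With $\Gamma=(G_0+G_1)/2$ and $P_j=G_j*D$ we finally get
\[
\|\nu*D\|_D^2\le2\int\frac{(dP_0-dP_1)^2}{dP_0+dP_1}\le4H^2(P_0,P_1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gen}(ii)]
We rely on the following result of Le Cam and Birg\'e, see~\cite[Section~16.4]{LC}. If two convex sets of probability densities have Hellinger distance at least $h$, then there is a test between them, based on $n$ observations, whose error probabilities are at most $2e^{-nh^2/2}$. Note that $D$ has a density by $(A)$.

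Use $C$ observations to pick a sample point that has more than half of these observations within distance $2R$. By~\eqref{eq:pilot}, with probability at least $0.9$ such a point exists and lies within $3R$ of $\theta$. Cover the ball of radius $3R$ around it by $N\le(1+6R/r)^d$ closed balls of radius
\[
r=\min\big(\eps/2,\ (c_2\Delta/4)^{2/\beta}/L\big),
\]
with centers $x_1,\dots,x_N$. Let $\mathcal P_j$ be the convex set of all $G*D$ such that $G$ gives mass at least $1-\alpha$ to the $j$-th ball. Moving this mass to $x_j$ changes $G*D$ by at most $(Lr)^\beta$ in total variation norm, hence by at most $c_2\Delta/4$ in Hellinger distance. By Lemma~\ref{lem:div}, the sets $\mathcal P_j$ and $\mathcal P_k$ have distance at least $c_2\Delta/2$ whenever $|x_j-x_k|>\eps/2$.

Test all such pairs on $C\Delta^{-2}\log(2N)$ new observations, and return a center that wins all its tests. Let $x_j$ be a center with $|x_j-\theta|\le r$. With probability at least $0.9$ it wins all its tests. Every other center with this property is then within $\eps/2$ of $x_j$, and hence within $\eps$ of $\theta$.
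\end{proof}

\subsection{Proof of Proposition~\ref{prop:L2}}

\begin{proof}
The first inequality follows from Lemma~\ref{lem:norm}(iv) and Plancherel's identity. For the second, take $\kappa$ as in the proof of Lemma~\ref{lem:div} for the present $b'$ and $b$, with Fourier coefficients $\kappa_j$. The function $h=\sum_j\kappa_jf(\cdot-jv)$ has transform $\kappa(\langle t,v\rangle)\phi(t)$. Hence $\Delta(B_b(v))\le\|h\|_D$ and $\int|h|^2\le CW$, where $W=\int_{\R^d\setminus B_{b'}(v)}|\phi|^2$.

There is $v_0$ such that for $|v|>v_0$ the complement of $B_{b'}(v)$ fills a fixed proportion of a ball on which $|\phi|\ge1/2$. For such $v$ we have $W\ge c$, and $\Delta(B_b(v))^2\le1\le CW^{1-\iota}$. For $|v|\le v_0$, the rapid decay of $\kappa_j$ and the assumptions on $f$ give $\int|h|^2(1+|x|)^k\le C_k$ for all $k$. H\"older's inequality with $k=(d+1)/\iota$ and Lemma~\ref{lem:norm}(iii) then yield $\|h\|_D^2\le CW^{1-\iota}$.
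\end{proof}

\section{Proofs of the Exact Rates and Constants}\label{sec:exact}

Let $S_T(x)=\E\widehat S_T(x)$. One step of the procedure has two sources of error: the shifts, which are controlled by~\eqref{eq:disc}, and the sampling error
\[
\zeta_T=\sup\big\{|\widehat S_T(x)-S_T(x)|:\ T|x-\theta|\le\pi/2\big\}.
\]

\begin{lemma}\label{lem:step}
\begin{enumerate}
\item If $T|x-\theta|\le\pi/2$ and $\varrho:=(\alpha+\eta T|x-\theta|+\zeta_T)/(1-\alpha)<1$, then $|U_T(x)-\theta|\le T^{-1}\arcsin\varrho$.
\item We have $\E\zeta_T^2\le C\|f\|_\infty\int|w_T|^2/(nm_T^2)$ with an absolute constant $C$.
\end{enumerate}
Both statements hold for any bounded weight $w_T$ that is supported in $[(1-\eta)T,(1+\eta)T]$ and satisfies $w_T\phi\ge0$ and $m_T>0$.
\end{lemma}

\begin{proof}
The number $S_T(x)$ is the average of $\F G(t)e^{-\im tx}$ under the probability density $w_T\phi/m_T$. By~\eqref{eq:disc},
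\[
|\widehat S_T(x)-(1-\alpha)e^{\im T(\theta-x)}|\le(1-\alpha)\varrho .
\]
Since $T|\theta-x|+\arcsin\varrho<\pi$, the principal argument of $\widehat S_T(x)$ is within $\arcsin\varrho$ of $T(\theta-x)$. This is (i).

For (ii), write $\widehat S_T(x)=n^{-1}\sum_iu(X_i-x)$ with $u=\F w_T/m_T$. The density of $X_i$ is at most $\|f\|_\infty$. Thus $F=\widehat S_T-S_T$ satisfies
\[
\E|F(x)|^2\le\frac{\|f\|_\infty}n\int|u|^2,\qquad \E|F'(x)|^2\le\frac{\|f\|_\infty}n\int|u'|^2 .
\]
By Plancherel's identity, $\int|u|^2=2\pi\int|w_T|^2/m_T^2$ and $\int|u'|^2\le4T^2\int|u|^2$. It remains to apply the inequality $\sup|F|^2\le\frac2l\int|F|^2+2l\int|F'|^2$ on an interval of length $l=\pi/T$.
\end{proof}

\subsection{Minimax Rate and Constant - Proof of Theorem~\ref{th:exact}}

\begin{proof}
We begin with two consequences of $(F)$. Fix $t_0>0$ and $K>1$. For all $T\ge t_0$,
\begin{equation}\label{eq:reg}
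m_T\ge c\,\En((1+\eta)T),\qquad \En(T)\ge(1+c)\,\En(KT).
\end{equation}
Indeed, $m_T\ge\frac12\int_T^{(1+\eta/2)T}|\phi|^2$ and $\En(T)\ge\En(KT)+\int_T^{KT}|\phi|^2$. So~\eqref{eq:reg} follows from~\eqref{eq:F} for large $T$, and from positivity and continuity of these integrals for the remaining $T$. Under $(F')$ the same argument gives
\begin{equation}\label{eq:rapid}
\En(KT)/\En(T)\to0\qquad\text{for every }K>1 .
\end{equation}

\emph{Upper bound.} Let $T\ge1$. All frequencies $q^jT$, $0\le j\le J$, are at least $t_0=\min(1,q\pi/(2R))$. Suppose that the sample median is within $R$ of $\theta$ and that $\zeta_{q^jT}\le\eta$ for all these $j$. If the input of the step with frequency $q^jT$ has error at most $\pi/(2q^jT)$, then by~\eqref{eq:eta} and Lemma~\ref{lem:step}(i) its output has error at most
\[
\frac{a'}{q^jT}=\frac{\pi}{2q^{j-1}T}.
\]
By induction, $|\widehat\theta_T-\theta|\le a'/T$. Since $\int|w_T|^2\le m_T$, Lemma~\ref{lem:step}(ii) gives
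\begin{equation}\label{eq:zeta}
\E\zeta_T^2\le C/(nm_T).
\end{equation}
By~\eqref{eq:reg} the sum $\sum_j1/m_{q^jT}$ is dominated by a geometric series. With~\eqref{eq:pilot} and Chebyshev's inequality we obtain
\begin{equation}\label{eq:upper}
\PP\big[|\widehat\theta_T-\theta|>a'/T\big]\le e^{-cn}+C\,\frac{\En(T_n)}{\En((1+\eta)T)} .
\end{equation}
By~\eqref{eq:reg}, the right side is below $0.1$ for large $n$ if $T$ is a small constant multiple of $T_n$. Under $(F')$ it tends to $0$ for $T=T_n/(1+\eta)^2$, by~\eqref{eq:rapid}. Letting $\eta\downarrow0$ and $a'\downarrow a$ gives $\limsup T_n\eps^*(n)\le a$.

\emph{Lower bound.} Let $\chi$ be smooth and even, equal to $1$ on $[-1,1]$ and to $0$ outside $[-1-\eta,1+\eta]$. Define $V_T$ by $\F V_T=\chi(\cdot/T)$. The function $h=f-V_T*f$ has transform $(1-\chi(t/T))\phi(t)$. For $T\ge1$, Lemma~\ref{lem:norm}(iii) and Plancherel's identity give
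\[
\Delta\big([-(1+\eta)T,(1+\eta)T]\big)^2\le C\int(1+x^2)|h(x)|^2\,dx\le C\En(T).
\]
Fix $b<2a$. Proposition~\ref{prop:lower} with $v=b/((1+\eta)T)$ shows that
\[
\eps^*(n)\ge\frac b{2(1+\eta)T}\qquad\text{whenever}\qquad \En(T)\le c\,\En(T_n).
\]
By~\eqref{eq:reg} the condition holds if $T$ is a large constant multiple of $T_n$. Under $(F')$ it holds for $T=(1+\eta)T_n$ and large $n$. Letting $\eta\downarrow0$ and $b\uparrow2a$ completes the proof.
\end{proof}

\subsection{Unknown Variance - Proof of Corollary~\ref{cor:gauss}}

\begin{proof}
For known $\sigma$ we have $T_n\sim\sqrt{\log n}/\sigma$, so the negative statement is part of Theorem~\ref{th:exact}(ii). For the positive one we use a result of~\cite{KG}: if the shifts are deterministic and at most a fixed fraction below $1/2$ of them is nonzero, there is an estimator with $\widehat\sigma/\sigma\to1$ in probability, uniformly in all parameters. By conditioning on the shifts, this applies to the first half of our sample.

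On the second half run the procedure with $w_T(t)=\Lambda((t-T)/(\eta T))$, with $R$ a large multiple of $\widehat\sigma$, and with $T=(1+\eta)^{-2}\sqrt{\log n}/\widehat\sigma$. The steps $U_T$ do not involve $\sigma$, since the positive factor $m_T$ does not affect the argument. Conditionally on $\widehat\sigma$, Lemma~\ref{lem:step}(ii) gives
\[
\E\zeta_{T'}^2\le\frac{C\exp((1+\eta)^2\sigma^2T'^2)}{n\sigma T'} .
\]
If $\widehat\sigma/\sigma$ is close to $1$, this is $O(n^{-c})$ for each of the $O(\log\log n)$ frequencies $T'$ used. The induction above shows that the error is at most $a'/T$ with probability tending to $1$. Choose $a'$ and $\eta$ with $a'(1+\eta)^2<a_1$.
\end{proof}

\subsection{Vanishing Contamination - Proof of Theorem~\ref{th:alpha}}

\begin{proof}
Put $T_*=(1+n\alpha^2)^{1/(2\gamma-1)}$. The asserted rate is $r_n=(T_*^{2\gamma-3}/n)^{1/2}$, and $r_nT_*=(\alpha^2+1/n)^{1/2}$.

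\emph{Upper bound.} Choose $R$, $a'$ and $\eta$ for $\alpha_0$. Let $c_0$ be small and $T=\min(T_*,c_0T_n)$, so that $T\asymp T_*$. By~\eqref{eq:reg}, \eqref{eq:zeta} and~\eqref{eq:upper}, with probability at least $2/3$ we have
\[
|\widehat\theta_{c_0T_n}-\theta|\le\frac{\pi}{2T},\qquad \zeta_T\le\min(\eta,\ Cr_nT).
\]
Apply $U_T$ repeatedly to $\widehat\theta_{c_0T_n}$. By Lemma~\ref{lem:step}(i) the iterates stay within $\pi/(2T)$ of $\theta$. Since $\arcsin\varrho\le\pi\varrho/2$ and $\pi\eta<1/2$, they satisfy
\[
|U_T(x)-\theta|\le\pi(\alpha+\zeta_T)/T+|x-\theta|/2 .
\]
After $\lceil\log_2n\rceil$ steps the error is at most $2\pi(\alpha+\zeta_T+1/n)/T\le Cr_n$.

\emph{Lower bound.} Let $T=T_*$ and $v=c_0r_n$, with a new small constant $c_0$. Suppose first that $n\alpha^2\ge1$, so that $vT\le2c_0\alpha$. Let $k$ be a $C^1$ function supported in $[-1/2,1/2]$ with integral $1$ and vanishing moments of orders $1,\dots,M-1$. Put $k_T=Tk(T\cdot)$ and
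\[
\nu=(\delta_0-\delta_v)*(\delta_0-k_T).
\]
The absolutely continuous part of $\nu$ has mass $0$ and total variation norm at most $CvT\le\alpha$. Hence $(1-\alpha)\nu=G_0-G_1$ with $G_0\in\G_\alpha(0)$ and $G_1\in\G_\alpha(v)$.

We have $|\F\nu(t)|\le Cv|t|\min(1,|t|/T)^M$. Summing over dyadic ranges of $t$ and using $3/2<\gamma<M$, we get $\int|\nu*f|^2\le Cv^2T^{3-2\gamma}$. For $|x|>x_0+1$, Taylor's formula bounds $|\nu*f(x)|$ by $CvT^{1-M}$ times the average of $|f^{(M)}(x+y)|$ under a probability measure on $\{|y|\le1\}$ that does not depend on $x$. Since $G_0*f\ge f/2$, Assumption $(P)$ yields
\[
H^2(G_0*f,G_1*f)\le2\int\frac{|\nu*f|^2}f\le Cv^2\big(T^{3-2\gamma}+T^{2-2M}\big)\le\frac{Cc_0^2}n .
\]
If $n\alpha^2<1$, then $T\asymp1$, and we take $G_0=\delta_0$ and $G_1=\delta_v$. The same argument with $j=1$ in $(P)$ gives $H^2\le Cv^2\le Cc_0^2/n$. In both cases the two-point argument applies.
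\end{proof}

\subsection{Growing Dimension - Proof of Theorem~\ref{th:dim}}

\begin{proof}
\emph{Upper bound.} Take $T=n^{1/3}$. By~\eqref{eq:pilot}, all $d$ coordinate medians have error at most $R$ with probability at least $1-de^{-cn}$, where $R$ refers to one coordinate. On this event consider a single coordinate. If $\zeta_{q^jT}\le\eta$ for all $j$, its error is at most $a'/T$. Otherwise let $q^jT$ be the lowest frequency with $\zeta_{q^jT}>\eta$. The input of that step has error at most $\pi/(2q^jT)$, and this step and the later ones move the estimate by at most $\sum_{i\le j}\pi/(q^iT)$. So the squared error is at most
\[
CT^{-2}+C\sum_{j=0}^J(q^jT)^{-2}1_{\{\zeta_{q^jT}>\eta\}} .
\]
By~\eqref{eq:reg} and~\eqref{eq:zeta}, $\PP[\zeta_{q^jT}>\eta]\le C(q^jT)^3/n$. The displayed variable thus has mean at most $Cn^{-2/3}$. Sum over the coordinates and apply Markov's inequality.

\emph{Lower bound.} Let $u=c_0n^{-1/3}$ with $c_0\le1$ small, so that $du\le1$. Let $Y$ equal $1$ with probability $1-\alpha$ and $-(1-\alpha)/\alpha$ otherwise, and let $Y'$ be an independent copy. For $v\in\{-u,u\}^d$ the law $G_v$ of $Yv$ lies in $\G_\alpha(v)$. For the Laplace density and bounded $y,y'$,
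\[
\frac{f(x-y)}{f(x)}-1=y\operatorname{sign}x+O(y^2)+O(|y|)1_{\{|x|\le|y|\}},
\]
and therefore $\int f(x-y)f(x-y')/f(x)\,dx=1+yy'+O((|y|+|y'|)^3)$. Since $\E Y=0$,
\[
1+\chi^2(G_v*D,D)\le\E\exp(YY'du^2+Cdu^3)\le1+C(du^3+d^2u^4)\le1+Cdu^3 .
\]
So the Kullback--Leibler divergence of $(G_v*D)^{\otimes n}$ from $D^{\otimes n}$ is at most $Cc_0^3d$. By the Varshamov--Gilbert bound, at least $\max(2,2^{d/8})$ of the vectors $v$ are at distance at least $cu\sqrt d$ from each other and from $0$. For small $c_0$, Fano's inequality in the form of~\cite[Theorem~2.5]{Ts} gives $\eps^*(n)\ge cu\sqrt d$.
\end{proof}

\section{Unknown Noise - Proof of Theorem~\ref{th:unknown}}\label{sec:unknown}

\begin{proof}[Proof of (i)]
The \emph{first step} controls the sampling error at all scales at once. Let $P=G*D$, let $P_n$ be the empirical measure, and let $Q_T=\sup_xP([x-1/T,x+1/T])$. By the Vapnik--Chervonenkis inequality for relative deviations~\cite[Theorem~5.1]{BBL}, with probability at least $1-1/n$ all intervals $B$ satisfy
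\[
|P_n(B)-P(B)|\le C\big(\sqrt{P(B)\ell}+\ell\big).
\]
We work on this event, on which $\widetilde Q_T+\ell\asymp Q_T+\ell$. We have $|g'(z)|\le C/(1+z^2)$ and
\[
g(y)=-\int_0^\infty g'(z)1_{\{0\le y\le z\}}\,dz+\int_{-\infty}^0g'(z)1_{\{z\le y<0\}}\,dz .
\]
An interval of length $|z|/T$ has probability at most $(1+|z|)Q_T$. Writing now $S_T=\E\widetilde S_T$, we obtain for all $T$
\[
\sup_x|\widetilde S_T(x)-S_T(x)|\le C\big(\sqrt{Q_T\ell}+\ell\big)\le e_T,
\]
provided $C_0$ is large. The Fej\'er kernel $\F\Lambda$ is nonnegative and bounded below on $[-1,1]$. Hence $Q_T\le C\sup_x\E[\F\Lambda(T(X_1-x))]\le C\Phi(T)$, and
\[
e_T\le C\bar e_T,\qquad\bar e_T:=\sqrt{\Phi(T)\ell}+\ell .
\]

The \emph{second step} uses the definition of $\widetilde\theta$. Put
\[
K_T(v)=\int w(u)\phi(Tu)e^{\im Tuv}\,du,\qquad \mu_T=K_T(0)\ge\phi(T).
\]
By~\eqref{eq:disc}, $|S_T(x)-(1-\alpha)K_T(\theta-x)|\le\alpha\mu_T$. So both $S_T(\theta)$ and $M_T=\sup_x|S_T(x)|$ lie in the disc with center $(1-\alpha)\mu_T$ and radius $\alpha\mu_T$. As $\alpha\le1/10$, it follows that
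\[
|\widetilde S_T(\theta)-\widetilde M_T|\le2\alpha\mu_T+2e_T\le\tfrac52\alpha\widetilde M_T+3e_T .
\]
Thus $A(\theta)\le5\alpha/2$ and $A(\widetilde\theta)\le5\alpha/2+1/n$. Since $\widetilde M_T\le\min(1,\mu_T+e_T)$ and $1/n\le e_T$, this gives $|S_T(\widetilde\theta)-M_T|\le\frac52\alpha\mu_T+7e_T$. With $v=\theta-\widetilde\theta$ we conclude that
\begin{equation}\label{eq:K}
|K_T(v)-\mu_T|\le5\alpha\mu_T+C\bar e_T ,
\end{equation}
first for rational $T$ and then, by continuity, for all $T>0$.

In the \emph{third step} we fix $T$ with $I(T)\ge C_1\ell$, where $C_1$ is a large absolute constant, and show that $T|v|\le2\pi$. Since $I\le\phi\le\Phi$ and $T\Phi(T)$ is nondecreasing,
\begin{equation}\label{eq:ebar}
\bar e_T\le2\phi(T)\sqrt{\ell/I(T)},\qquad \bar e_{s}\le\sqrt{T/s}\;\bar e_T\quad\text{for }s\le T .
\end{equation}
Suppose that $s_0:=\pi/|v|<T/2$. Take real parts in~\eqref{eq:K} at the frequencies $s\in[s_0,T]$ and integrate over $s$. This yields
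\[
\int\psi(t)(1-\cos tv)\,dt\le\frac12\int\psi(t)\,dt+CT\bar e_T,\qquad
\psi(t)=\phi(t)\int_{t/T}^{t/s_0}\frac{w(u)}u\,du,
\]
where $t$ ranges over $(0,\infty)$. The function $\psi\ge0$ vanishes below $s_0/2$ and is nonincreasing above $s_0$. On $[s_0/2,s_0]$ we have $\cos tv\le0$. Moreover, $\int_\pi^y\cos z\,dz\le(y-\pi)/3$ for all $y\ge\pi$. Writing $\psi$ on $[s_0,\infty)$ as a mixture of indicators of intervals starting at $s_0$, we get $\int\psi\cos tv\,dt\le\frac13\int\psi\,dt$. Hence $\int\psi\,dt\le CT\bar e_T$. On the other hand, $\int\psi\,dt=\int_{s_0}^T\mu_s\,ds\ge T\phi(T)/2$. For large $C_1$ this contradicts~\eqref{eq:ebar}.

It remains to apply~\eqref{eq:K} at the frequency $T/2$. All phases occurring in $K_{T/2}(|v|)$ lie in $[T|v|/4,\pi]$, and $\sin y+1-\cos y\ge2y/\pi$ on $[0,\pi]$. Therefore $|K_{T/2}(v)-\mu_{T/2}|\ge\mu_{T/2}T|v|/(4\pi)$. Together with $\mu_{T/2}\ge\phi(T)$ and~\eqref{eq:ebar}, this gives $T|v|\le C(\alpha+\sqrt{\ell/I(T)})$. The second inequality in (i) follows from the definition of $\tau$.
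\end{proof}

\begin{proof}[Proof of (ii)]
Here $\phi(t)=\E e^{-\sigma^2t^2/2}$, so (i) applies, and
\begin{equation}\label{eq:mix}
|t\phi'(t)|\le C\phi(t/2),\qquad \E\min\big(1,(\sigma T)^{-1}\big)\le C\Phi(T).
\end{equation}
Let $N=C'n\log^2n$. We have $\tau(N)>0$ because $I(0+)=1$, and we may assume $\tau(N)<\infty$. Put $t_0=2\tau(N)$, so that $I(t)<1/N$ for $t\ge t_0$. Define $V_T$ as in the proof of Theorem~\ref{th:exact}, with $\eta=1$. For $J=\lceil\log_2N\rceil$ and $t_j=2^jt_0$ we decompose
\[
D-V_{t_1}*D=\sum_{j=1}^{J-1}(V_{2t_j}-V_{t_j})*D+(D-V_{t_J}*D).
\]

Consider a summand $h=(V_{2T}-V_T)*D$ with $T\ge t_1$. Its Fourier transform is supported in $\{T\le|t|\le4T\}$. By~\eqref{eq:mix} and Plancherel's identity,
\[
\int(1+T^2x^2)|h(x)|^2\,dx\le CT\phi(T/2)^2 .
\]
Let $\Gamma$ be the Cauchy law with scale $1/T$. The density of $\Gamma*D$ at $x$ is at least
\[
\frac T{2\pi(1+T^2x^2)}\int\frac{D(dy)}{1+T^2y^2}
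=\frac{\int_0^\infty e^{-t/T}\phi(t)\,dt}{2\pi(1+T^2x^2)}\ge\frac{cT\Phi(T/2)}{1+T^2x^2}.
\]
Hence $\|h\|_D^2\le CI(T/2)\le C/N$.

For the last term, note that a shift by $z$ changes $\mathcal N(0,\sigma^2)$ by at most $\min(2,|z|/\sigma)$ in total variation norm. Lemma~\ref{lem:norm}(ii) and~\eqref{eq:mix} therefore give
\[
\|D-V_{t_J}*D\|_D^2\le C\|D-V_{t_J}*D\|\le C\Phi(t_J).
\]
For $y(t)=t\Phi(t)$, the inequality $I(t)<1/N$ reads $(\sqrt y)'(t)<1/(2\sqrt{Nt})$. So $\sqrt{y(t_J)}\le\sqrt{t_0}+\sqrt{t_J/N}\le2\sqrt{t_J/N}$, that is, $\Phi(t_J)\le4/N$.

By the triangle inequality, $\Delta([-4t_0,4t_0])\le C\log N/\sqrt N$ with an absolute constant $C$. If $C'$ is large, Proposition~\ref{prop:lower} applies with $b=a$ and $v=a/(4t_0)$. It yields $\eps^*(n)\ge a/(16\tau(N))$.
\end{proof}

\appendix

\section{Examples}\label{sec:ex}

\emph{Polynomial decay.} The Laplace law, the gamma law with shape $\gamma\ge1$, and the sum of $m$ independent uniform variables on $[-1,1]$ have bounded densities and characteristic functions
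\[
(1+t^2)^{-1},\qquad(1-\im t)^{-\gamma},\qquad(\sin t/t)^m .
\]
Put $\gamma=2$ in the first case and $\gamma=m$ in the third. In all three cases $|\phi|+|\phi'|=O(t^{-\gamma})$, and $\int_T^{(1+\eta)T}|\phi|^2\ge c_\eta T^{1-2\gamma}$ for large $T$. So $(F)$ holds and $\eps^*(n)\asymp n^{-1/(2\gamma-1)}$. The Laplace density also satisfies $(P)$, since $|f^{(j)}|=f$ away from $0$.

\emph{Exponential decay.} The standard Gaussian, Cauchy and logistic laws have characteristic functions $e^{-t^2/2}$, $e^{-|t|}$ and $\pi t/\sinh\pi t$. For these, $\log|\phi(t)|$ and $\log|\phi'(t)|$ are asymptotic to $-\kappa t^p$ with $(\kappa,p)=(1/2,2)$, $(1,1)$ and $(\pi,1)$. So $(F')$ holds with $T_n\sim(\log n/(2\kappa))^{1/p}$, and $\eps^*(n)$ is asymptotic to
\[
\frac a{\sqrt{\log n}},\qquad\frac{2a}{\log n},\qquad\frac{2\pi a}{\log n},
\]
respectively.

\emph{Unbounded densities.} The law with $\phi(t)=(1+t^2)^{-\gamma/2}$ is a Gaussian scale mixture. For $T\ge1$ we have $I(T)\asymp T^{1-2\gamma}$ if $\gamma>1$, and $I(T)\asymp T^{-\gamma}$ if $0<\gamma<1$. In the second case the density is unbounded, and for fixed $\alpha\le1/10$ Theorem~\ref{th:unknown} gives the minimax rate $n^{-1/\gamma}$ up to logarithmic factors. The estimator $\widetilde\theta$ attains both rates up to such factors without knowing $\gamma$.

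\end{document}
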